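# Exact static fluids near the Newtonian limit of gravity theories with quadratic Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static perfect fluids are studied in the full nonlinear theory with Lagrangian $R+a_2R^2+b_1R_{\mu\nu}R^{\mu\nu}$, for non-tachyonic couplings and with no symmetry assumed. Near the Newtonian limit, the sign of $8a_2+3b_1$ decides whether they must be spherical. If $8a_2+3b_1\geq0$, every static barotropic fluid sufficiently close to this limit is a single, exactly spherical star. If $8a_2+3b_1<0$, there are exact, regular, asymptotically flat static solutions made of $n$ separate liquid bodies, for every $n$ and all mass ratios. These bodies have positive density and a small internal tension, and only vacuum lies between them. We also prove that the known Green function solution for a homogeneous sphere is the first term of a convergent expansion in $c^{-2}$ of an exact solution.

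*Keywords*: fourth-order gravity; Newtonian limit; static fluids; many-body problem

## 1. Introduction

The weak field of gravity theories with quadratic curvature terms has been known since the work of Stelle [1]. A point mass generates Newton's potential and two Yukawa terms, a repulsive one due to a massive spin-two mode and an attractive one due to a scalar mode. Schmidt [2] observed that the force on a test particle is attractive at all distances precisely when the scalar mass is at most twice the spin-two mass.

Extended sources were treated systematically by Capozziello and Stabile [3]. They decoupled the equations at order $c^{-2}$, constructed the Green functions, and obtained the inner and outer potentials of a homogeneous sphere. Further spherical sources were discussed in [4], and formal post-Newtonian corrections were recently computed in [5]. In the nonlinear theory, fluid stars have been obtained numerically, with spherical symmetry imposed from the start [6, 7].

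In Newtonian gravity this symmetry follows from hydrostatic equilibrium, as shown by Lichtenstein [8]. The conclusion extends to polytropes interacting through general attractive potentials [9]. In General Relativity it is known under suitable hypotheses on the equation of state [10]. Moreover, Beig and Schoen [11] excluded static bodies separated by a complete totally geodesic surface, such as a mirror plane. The static many-body solutions of Andersson and Schmidt [12] consist of elastic bodies which are not separated in this way, for instance a small body in a hollow of a large one. To our knowledge, neither spherical symmetry nor many-body equilibrium has been decided for the fourth-order equations.

In this paper we answer both questions near the Newtonian limit, for exact solutions and without truncating the equations. First, we show that the homogeneous sphere of [3] extends to an exact solution with a convergent post-Newtonian series (Theorem 1). Second, on the attractive side of Schmidt's threshold, including the threshold itself, every static fluid is one spherical star (Theorem 2). This requires no assumption on the number of bodies, the regularity of their surfaces or the sign of the pressure. Third, for every coupling on the other side, there are static solutions with any number of liquid bodies (Theorem 3). Thus the threshold found for test particles is the exact limit of validity of Lichtenstein's theorem for this class of fluids.

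Several tools come from earlier work. Solving reduced equations by the implicit function theorem and then recovering the gauge condition is the strategy of [12, 13, 14] in General Relativity. We use moving planes in integral form [15, 16], and a positivity argument of the kind used to prove non-degeneracy of ground states [17]. The bodies are positioned by a variational Lyapunov–Schmidt reduction [18], as in droplet problems with nonlocal interactions [19].

The paper is arranged as follows. Sec. 2 describes the field equations and the matter. In Sec. 3 we reduce the equations and obtain the Green function. Sec. 4 treats the homogeneous sphere. Spherical symmetry is proved in Sec. 5, and the many-body solutions are constructed in Sec. 6. Sec. 7 contains the conclusions. Two technical points are proved in the Appendices.

## 2. The field equations for static fluids

We first specify the theory, the sources and the meaning of a solution. The signature is $(-+++)$. We set $G=1$ and $\varepsilon=c^{-2}$, and $B_r$ denotes the ball of radius $r$ about the origin.

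### 2.1 The Lagrangian and the couplings

By the Gauss–Bonnet identity it is enough to consider

$$\mathcal L=R+a_2R^2+b_1R_{\mu\nu}R^{\mu\nu}.\tag{1}$$

Following [3], we put $\lambda_1^2=-1/b_1$ and $\lambda_2^2=1/[2(3a_2+b_1)]$. Throughout the paper $0<\lambda_1,\lambda_2<\infty$, and the couplings are fixed as $c\to\infty$. The decisive combination is

$$\kappa:=\frac{\lambda_2^2-4\lambda_1^2}{6}=-\frac12\lambda_1^2\lambda_2^2\,(8a_2+3b_1).\tag{2}$$

The field equations are $H_{\mu\nu}=8\pi\varepsilon^2T_{\mu\nu}$, where $\delta\int\sqrt{|g|}\,\mathcal L=-\int\sqrt{|g|}\,H^{\mu\nu}\delta g_{\mu\nu}$. The part of $H_{\mu\nu}$ linear in the curvature is

$$G_{\mu\nu}+b_1\Box G_{\mu\nu}+(2a_2+b_1)(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)R.\tag{3}$$

We write static metrics on $\mathbb R\times\mathbb R^3$ as

$$g=-N^2(dx^0)^2+\gamma_{ab}\,dx^adx^b=\eta+h,\qquad h=\varepsilon k,\qquad N=1-\varepsilon U.$$

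Then $U=k_{00}/(1+\sqrt{1-\varepsilon k_{00}})$ is analytic at $\varepsilon=0$. The $0a$ equations hold identically, and all symmetric tensors below have vanishing $0a$ components.

### 2.2 The matter

A barotropic fluid is described by its pressure $p=P(w)$ as a function of the specific enthalpy $w$. The rest-mass density is $\rho=P'(w)$, and

$$T^{\mu\nu}=(c^2+w)\rho\,u^\mu u^\nu+p\,g^{\mu\nu}.$$

We assume that $P$ is convex and $C^1$, that $P(0)=0$, and that $P'>0$ for $w\neq0$. Two types are allowed:

- A *gas*: $P$ is defined on $[0,\infty)$, is $C^2$ on $(0,\infty)$, and $P'(0)=0$. Polytropes are examples.
- A *liquid*: $P$ is $C^2$ on an open interval containing $[0,\infty)$, and $P'(0)=\rho_0>0$. Examples are the incompressible fluid $P=\rho_0w$, and $p=c_s^2(\rho-\rho_0)$ with finite sound speed $c_s$.

The fluid occupies a bounded open set $\Omega$, and $p=0$ on $\partial\Omega$. The Euler equation says that $(c^2+w)N$ is locally constant. Hence each component of $\Omega$ has its own constant $\mu$, with

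$$w=\frac{U-\mu}{1-\varepsilon U}\ \text{ in the component},\qquad U=\mu\ \text{ on its boundary}.\tag{4}$$

Let $\mathcal H(h)=\sqrt{|g|}\,H^{\mu\nu}$ and $\mathbf e=\delta^\mu_0\delta^\nu_0$. The field equations become

$$\varepsilon^{-1}\mathcal H(\varepsilon k)=8\pi\tau,\qquad \tau=\sqrt{|g|}\,\Big[\frac{1+\varepsilon w}{N^2}P'(w)\,\mathbf e+\varepsilon P(w)\,g^{-1}\Big]1_\Omega.\tag{5}$$

At $\varepsilon=0$ the source is $\tau=\rho\,\mathbf e$, with $\rho$ extended by zero outside $\Omega$.

### 2.3 The space of metrics

Let $\dot H^1=\{u\in L^6(\mathbb R^3):\nabla u\in L^2\}$, and let $Y$ be its dual. The space $Y$ contains $L^{6/5}$ and the first derivatives of $L^2$ functions. We set

$$X=\{u\in L^6:\nabla u\in H^2\},\qquad \|u\|_X=\|\nabla u\|_{H^2}.$$

By the Sobolev inequalities, $X$ is a Banach algebra embedded in $C^{1,1/2}$, and its elements tend to zero at infinity together with their gradients. *Asymptotically flat* will mean $h\in X$.

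Each component of $\mathcal H(h)$ is a sum of terms $a(h)\,\partial^{\alpha_1}h\cdots\partial^{\alpha_s}h$, with $a$ analytic, all $|\alpha_i|\geq1$, and total order two or four. Since $\partial h\in L^2\cap L^\infty$, $\partial^2h\in L^2\cap L^6$ and $\partial^3h\in L^2$, every term with $s\geq2$ lies in $L^1\cap L^2\subset Y$. A term with $s=1$ is the derivative of an $L^2$ function, up to terms with $s=2$. Therefore $\mathcal H:X\to Y$ is analytic near zero.

A *static fluid solution* consists of $k\in X$, a set $\Omega$ and constants $\mu$ satisfying (4) and (5).

## 3. The reduced equations and the Green function

In this Section we add a gauge term which makes the linear part of (5) invertible and preserves the variational structure. We then show that this term vanishes when the fluid is in equilibrium.

### 3.1 The reduced equations

Harmonic coordinates are characterized by the vanishing of $\chi^a(h)=-\partial_b(\sqrt{|g|}\,g^{ab})$. Define

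$$S(h)=\int\sqrt{|g|}\,\mathcal L\,d^3x-\frac12\int\big(|\chi|^2+|\nabla\chi|^2\big)\,d^3x,$$

where the usual divergence is removed from $\sqrt{|g|}R$, leaving an expression quadratic in $\partial h$. This functional is analytic near $0\in X$, and $S'=-F$, where

$$F(h)=\mathcal H(h)+\chi'(h)^*(1-\Delta)\chi(h).$$

The added term has the structure described in Sec. 2.3. With $L=F'(0)$, the *reduced equations* are

$$F_\varepsilon(k):=\varepsilon^{-1}F(\varepsilon k)=Lk+\varepsilon\,\mathcal R_\varepsilon(k)=8\pi\tau.\tag{6}$$

On any bounded subset of $X$, and for small $|\varepsilon|$, the remainder $\mathcal R$ is analytic in $(\varepsilon,k)$ and is bounded together with its derivative. Eq. (6) is covariant under Euclidean motions.

### 3.2 The Green function

For a spatial wave vector $q\neq0$, put $\theta_{\mu\nu}=\eta_{\mu\nu}-q_\mu q_\nu/q^2$. Introduce the projectors $\Pi_0h=\frac13\theta\,\mathrm{tr}(\theta h)$ and $\Pi_2h=\theta h\theta-\Pi_0h$. By (3), the symbol of $\mathcal H'(0)$ is

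$$\frac{q^2}{2}\Big(1+\frac{q^2}{\lambda_1^2}\Big)\Pi_2-q^2\Big(1+\frac{q^2}{\lambda_2^2}\Big)\Pi_0.\tag{7}$$

The gauge term in $Lh$ is $-\partial^{(\mu}W^{\nu)}+\frac12\eta^{\mu\nu}\partial_aW^a$, with $W=(1-\Delta)\chi'(0)h$. Its divergence is $-\frac12\Delta W$.

Suppose that $Lh=s$. The divergence of this equation gives $|\hat W|\leq C|\hat s|/|q|$. Then (7) bounds $\theta\hat h\theta$ by $C|\hat s|/[q^2(1+q^2)]$. The rest of $h$ has the form $2\partial_{(\mu}\zeta_{\nu)}$, which $\chi'(0)$ maps to $\Delta\zeta$, so it obeys the same bound. Thus the symbol of $L$ is invertible, with inverse bounded by $C/[q^2(1+q^2)]$. By Plancherel's theorem, *$L:X\to Y$ is an isomorphism*.

For $Lk=8\pi\rho\,\mathbf e$ we have $W=0$, $(\Pi_2\mathbf e)_{00}=2/3$ and $(\Pi_0\mathbf e)_{00}=1/3$. This gives the potential of [1, 2, 3]:

$$\tfrac12k_{00}=K*\rho,\qquad K(r)=\frac1r\Big(1-\frac43e^{-\lambda_1r}+\frac13e^{-\lambda_2r}\Big)=K(0)+\kappa r+O(r^2).\tag{8}$$

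We also write $K(x)$ for $K(|x|)$.

Two solutions of (6) in a given bounded set satisfy, for small $\varepsilon$,

$$\|k-\tilde k\|_X\leq C\|\tau-\tilde\tau\|_Y.\tag{9}$$

Taking $\tilde k$ to be a translate of $k$ gives $\|\nabla k\|_X\leq C\|\tau\|_{L^2}$. So for fluid sources $k\in H^4_{\rm loc}\cap C^{2,1/2}$, with uniform bounds. In particular the curvature is continuous and there are no surface layers.

### 3.3 Recovering the full equations

We claim that, for small $h$, *a solution of (6) with the source (5) solves the full equations whenever (4) holds*.

Let $\zeta$ be a spatial vector field in $Z=\{\zeta\in L^6:\nabla\zeta\in H^1\}$. Its Lie derivative satisfies $\mathsf L_\zeta g\in H^1$ and $\|\mathsf L_\zeta h\|_{H^1}\leq C\|h\|_X\|\zeta\|_Z$. The Bianchi identity therefore extends by density from smooth compactly supported fields:

$$\langle\mathcal H(h),\mathsf L_\zeta g\rangle=0.\tag{10}$$

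At fixed $\mu$, the variation of $P(w)\sqrt{|g|}$ is $\frac12\sqrt{|g|}\,T^{\mu\nu}\delta g_{\mu\nu}$. Hence

$$\langle\tau,\mathsf L_\zeta g\rangle=2\varepsilon\int_\Omega\partial_a\big(\zeta^aP(w)\sqrt{|g|}\big)=0,$$

because $P(w)$ vanishes on $\partial\Omega$. Pairing (6) with $\mathsf L_\zeta g$ now gives

$$\big\langle(1-\Delta)\chi,\ \chi'(h)\mathsf L_\zeta g\big\rangle=0.$$

At $h=0$, the map $\zeta\mapsto\chi'(h)\mathsf L_\zeta g$ is the isomorphism $\Delta:Z\to L^2\cap Y$. In general it differs from $\Delta\zeta$ by the divergence of a field of $H^1$ norm at most $C\|h\|_X\|\zeta\|_Z$, so it is still onto. Since $L^2\cap Y$ is dense in $L^2$ and $(1-\Delta)\chi\in L^2$, we get $\chi=0$, as claimed.

Conversely, any solution of (5) with small $h$ can be put in harmonic coordinates, where it satisfies (6). This is shown in Appendix A.

### 3.4 The sign of the force

We recall Schmidt's criterion [2], with a proof. For the decreasing function $\varphi(s)=(1+s)e^{-s}$,

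$$-r^2K'(r)=1-\tfrac43\varphi(\lambda_1r)+\tfrac13\varphi(\lambda_2r).$$

This expression vanishes at $r=0$, tends to $1$ at infinity, and has derivative $\frac r3(4\lambda_1^2e^{-\lambda_1r}-\lambda_2^2e^{-\lambda_2r})$. It is therefore positive for $\lambda_2=2\lambda_1$, and it increases when $\lambda_2$ decreases. Thus *for $\kappa\leq0$ we have $K'(r)<0$ for all $r>0$*.

For $\kappa>0$, the derivative changes sign once, from negative to positive. Then $K$ increases up to a unique maximum at some $r_*>0$, and afterwards decreases to zero.

## 4. The homogeneous sphere as an exact solution

Let us apply the method to the source considered in [3]. Take $P=\rho_0w$ and $\Omega=B_\xi$. Restrict $k$ to be $O(3)$-invariant, and put $\mu=U(\xi)$, so that (4) holds automatically. Eq. (6) takes the form

$$k=8\pi\rho_0L^{-1}(1_{B_\xi}\mathbf e)+\varepsilon\,\mathcal N(\varepsilon,k).$$

For small $|\varepsilon|$, the map $\mathcal N$ is analytic, and is bounded together with its derivative on bounded sets, uniformly for bounded $\xi$. The right-hand side is then a contraction of any fixed large ball, also for small complex $\varepsilon$. Its fixed point is analytic in $\varepsilon$, and Sec. 3.3 applies for real $\varepsilon>0$. We have proved:

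**Theorem 1.** *For every $\rho_0,\xi>0$ and all sufficiently large $c$, there is an exact static incompressible star of density $\rho_0$ and harmonic radius $\xi$. Its metric is a series $g=\eta+\sum_{s\geq1}c^{-2s}g_s$ which converges in $X$, with $(g_1)_{00}=2\rho_0K*1_{B_\xi}$.*

With $M=\frac{4\pi}3\rho_0\xi^3$ and $\Phi(s)=3(s\cosh s-\sinh s)/s^3$, the leading outer potential is

$$U=\frac Mr\Big[1-\frac43\Phi(\lambda_1\xi)e^{-\lambda_1r}+\frac13\Phi(\lambda_2\xi)e^{-\lambda_2r}\Big],$$

which is the solution of [3] up to normalization.

## 5. Spherical symmetry for $8a_2+3b_1\geq0$

In this Section $\kappa\leq0$, and no symmetry is imposed. Fix a gas or a liquid and a constant $\Lambda$. We consider static fluid solutions satisfying

$$\|c^2(g-\eta)\|_X\leq\Lambda,\qquad \operatorname{diam}\Omega\leq\Lambda,\qquad \int_\Omega\rho\sqrt\gamma\geq\Lambda^{-1}.\tag{11}$$

These bounds say that the potentials and the size stay finite, and that the mass does not disappear, as $c\to\infty$. We first show that any limit of such solutions is spherical, and then that the symmetry is exact at finite $c$.

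### 5.1 Symmetry of the limit

Take a sequence of such solutions with $\varepsilon_j\to0$. After enlarging $\Lambda$, we may use harmonic coordinates. We translate them so that $\int x\rho_j\,d^3x=0$. Then $\Omega_j\subset\bar B_\Lambda$.

By (4), the $w_j$ and $\rho_j$ are uniformly bounded. By (6) and (8), $U_j-K*\rho_j\to0$ in $X$. The $C^{2,1/2}$ bound of Sec. 3.2 gives a subsequence for which

$$\rho_j\rightharpoonup\rho\ \text{ weakly-* in }L^\infty,\qquad U_j\to U=K*\rho\ \text{ in }C^2_{\rm loc}.$$

The limit $\rho\geq0$ has positive mass, and its centre of mass is the origin.

Choose any direction as the $x^1$ axis. Let $H_t=\{x^1>t\}$, and let $x^t$ be the reflection of $x$ in $\partial H_t$. Consider the property

$$\rho(x^t)\geq\rho(x)\quad\text{for almost every }x\in H_t.\tag{12}$$

It holds for $t\geq\Lambda$ and is closed in $t$. Let $t_0$ be the least non-negative number such that it holds for all $t\geq t_0$.

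If $t\geq t_0$ and $t>0$, the inequality is strict on a set of positive measure, since the centre of mass is not on $\partial H_t$. Using $K'<0$, we obtain

$$U(x^t)-U(x)=\int_{H_t}\big[K(x-y)-K(x^t-y)\big]\big[\rho(y^t)-\rho(y)\big]d^3y>0\qquad(x\in H_t),\tag{13}$$

$$\partial_1U(x)=\int_{H_t}K'(|x-y|)\frac{y^1-t}{|x-y|}\big[\rho(y^t)-\rho(y)\big]d^3y<0\qquad(x\in\partial H_t).\tag{14}$$

Suppose that $t_0>0$. Consider the segments in $\bar B_\Lambda$ parallel to the axis, including single points. By (13) and (14), the mean of $\partial_1U$ is negative on each segment whose midpoint has $x^1\geq t_0$. These segments form a compact set. Hence there is $t_1\in(0,t_0)$ such that, for large $j$, the mean of $\partial_1U_j$ is negative on each segment whose midpoint has $x^1\geq t_1$.

Let $t\geq t_1$ and $x\in\Omega_j\cap H_t$. Take the maximal open segment in $\Omega_j$ through $x$ parallel to the axis. By (4), $U_j$ has the same value at its two ends, so its midpoint has $x^1<t_1$. The segment therefore contains $x^t$, and $x$ and $x^t$ belong to the same component of $\Omega_j$.

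Now $U_j(x^t)>U_j(x)$, and within one component the density is a non-decreasing function of $U_j$. Thus $\rho_j(x^t)\geq\rho_j(x)$. The same inequality is trivial for $x\notin\Omega_j$. In the limit we get (12) for all $t\geq t_1$, contradicting the definition of $t_0$.

So $t_0=0$ in every direction. It follows that $\rho$ is radial and non-increasing, and (14) gives $U'(r)<0$ for $r>0$. Writing $\rho=\int1_{B_r}\,dm(r)$ with a positive measure $m$, we also find

$$\Delta U(0)=4\pi\int r^2K'(r)\,dm(r)<0.$$

### 5.2 There is only one body

The Hessian of $U$ at the origin is negative definite. By $C^2$ convergence, for large $j$ the function $U_j$ has exactly one critical point in $\bar B_{2\Lambda}$, a strict maximum.

Every component of $\Omega_j$ contains a critical point, because $U_j$ is constant on its boundary. Therefore $\Omega_j$ is connected. Since there is no interior minimum, $U_j>\mu_j$ in $\Omega_j$, and the pressure is positive.

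Along a subsequence, $\mu_j\to\mu\geq U(\Lambda)$. We have $\mu<U(0)$, since otherwise $\Omega_j$ would shrink to a point, contrary to the mass bound. Outside any small ball, $\partial_rU_j<0$ in $\bar B_{2\Lambda}$ for large $j$. Hence $\{U_j>\mu_j\}\cap B_{2\Lambda}$ is star-shaped, and it coincides with $\Omega_j$.

Extend $w_j$ to $B_{2\Lambda}$ by formula (4). On this ball,

$$\rho_j=\Theta(w_j),\qquad w_j\to w=U-\mu\ \text{ in }C^2,$$

where $\Theta(t)=P'(t)$ for $t>0$ and $\Theta(t)=0$ for $t\leq0$.

### 5.3 Exact symmetry at finite $c$

Suppose that infinitely many $k_j$ fail to be invariant under some reflection fixing the origin. Rotating each solution does not change the radial limit, so we may take this reflection to be $\sigma:x^1\mapsto-x^1$. Put

$$d_j=\|k_j-\sigma^*k_j\|_X>0,\qquad v_j=\frac{U_j-U_j\circ\sigma}{d_j},\qquad D_j=\frac{\rho_j-\rho_j\circ\sigma}{d_j}.$$

The $v_j$ are bounded in $X$. A subsequence converges locally uniformly to a function $v$ which is odd in $x^1$. Also, $w_j-w_j\circ\sigma=d_jv_j(1+O(\varepsilon_j))$.

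To find the limit of $D_j$, split the positive measure $d\Theta$ by a smooth cutoff, so that $\Theta=\Theta_1+\Theta_2$. Here $\Theta_1$ is non-decreasing and $C^1$, while $d\Theta_2\geq0$ is supported in $[0,w(0)/2]$. For a liquid, $d\Theta_2$ has an atom at zero. The contribution of $\Theta_1$ to $D_j$ converges uniformly to $\Theta_1'(w)v$, by the mean value theorem.

For the other part, write $\Theta_2(w_j)=\int1_{\{w_j>t\}}\,d\Theta_2(t)$. The level set $w_j=t$ is a graph $r=R_{j,t}(\omega)$ over $S^2$, which tends to a sphere of radius $R_t$. The mean value theorem along a ray gives

$$R_{j,t}(\omega)-R_{j,t}(\sigma\omega)=d_j\,\frac{v_j\big(R_{j,t}(\sigma\omega)\,\omega\big)}{|U'(R_t)|}\,(1+o(1)),$$

uniformly in $\omega$ and $t\in[0,w(0)/2]$. All these graphs lie in a fixed annulus, on which $\int_{S^2}\sup_r|\psi(r\omega)|\,d\omega\leq C\|\psi\|_{\dot H^1}$. Integrating test functions between the graphs, we obtain

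$$\|D_j\|_Y\leq C\sup_{B_{2\Lambda}}|v_j|,\qquad D_j\rightharpoonup v\,\nu\ \text{ as measures},\tag{15}$$

where

$$d\nu=\Theta_1'(w)\,d^3x+\int\frac{dS_{R_t}}{|U'(R_t)|}\,d\Theta_2(t)$$

and $dS_R$ is the area measure of $\partial B_R$. The measure $\nu$ is positive, finite, radial and compactly supported. The same decomposition gives $\nabla\rho=(\nabla U)\,\nu$.

By (5), $\tau_j-\rho_j\mathbf e$ is $\varepsilon_j$ times a combination of $\rho_j$ and $p_j$, with coefficients smooth in $(\varepsilon_j,k_j,w_j)$. The pressure is a Lipschitz function of $w_j$. Hence (15) shows that the odd part of $\tau_j-\rho_j\mathbf e$ is $O(\varepsilon_jd_j)$ in $Y$. Subtracting from (6) its reflection yields

$$L\,\frac{k_j-\sigma^*k_j}{d_j}=8\pi D_j\,\mathbf e+O(\varepsilon_j)\quad\text{in }Y.\tag{16}$$

Taking norms gives $1\leq C\sup_{B_{2\Lambda}}|v_j|+O(\varepsilon_j)$, so $v\not\equiv0$. Passing to the limit in (16) and in the centre of mass condition gives

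$$v=K*(v\nu),\qquad \int x^1v\,d\nu=0.\tag{17}$$

On $H_0$, the first equation reads $v=\mathcal Av$, where

$$\mathcal Av(x)=\int_{H_0}\big[K(x-y)-K(\sigma x-y)\big]v(y)\,d\nu(y).$$

This kernel is bounded, symmetric and strictly positive. The function $\phi=-\partial_1U$ is positive on $H_0$, and differentiating $U=K*\rho$ shows that $\phi=\mathcal A\phi$. Therefore

$$\int_{H_0}\phi\,|v|\,d\nu=\int_{H_0}\phi\,|\mathcal Av|\,d\nu\leq\int_{H_0}\phi\,\mathcal A|v|\,d\nu=\int_{H_0}\phi\,|v|\,d\nu.$$

Equality forces $v$ to have one sign $\nu$-almost everywhere on $H_0$. The second equation in (17) then gives $v\nu=0$, and the first gives $v\equiv0$. This is a contradiction.

Thus $k_j$ is $O(3)$-invariant for large $j$. By $C^2$ convergence, $U_j'(r)<0$ on $(0,2\Lambda]$. Since the argument applies to a subsequence of any sequence with $c\to\infty$, we have proved:

**Theorem 2.** *Let $8a_2+3b_1\geq0$. For every gas or liquid and every $\Lambda$, there is $c_0$ with the following property. Each static fluid solution with $c\geq c_0$ which satisfies (11) is spherically symmetric. Its fluid fills a single ball, in which the pressure is positive and strictly decreasing outwards.*

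For the incompressible fluid, uniqueness of the fixed point in Sec. 4 completes the classification: up to isometry, these solutions are all given by Theorem 1.

### 5.4 Other kinds of matter

Bodies separated by a plane can be excluded without specifying the material. Consider static solutions with $\varepsilon_j\to0$ and $k_j$ bounded in $X$. Let their sources $\tau_j$ be uniformly bounded and supported in a fixed compact set which avoids $\{x^1=0\}$. Suppose that $\tau_j\rightharpoonup\rho\,\mathbf e$, where $\rho\geq0$ has positive mass on both sides.

A subsequence of $k_j$ converges in $C^1_{\rm loc}$, and (7) gives $k_{00}=2K*\rho$ for the limit, in any gauge. In (10), choose $\zeta=\partial_1$ near the matter in $H_0$, and $\zeta=0$ near the rest. This gives $\int_{H_0}\tau_j^{\mu\nu}\partial_1k_{j\,\mu\nu}=0$, hence

$$\int_{H_0}\rho\,\partial_1(K*\rho)=0.$$

The self-force cancels in this integral, and the force from the other side is strictly negative because $K'<0$. So no such sequence exists when $8a_2+3b_1\geq0$.

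## 6. Static many-body solutions for $8a_2+3b_1<0$

We now assume $\kappa>0$. Fix a liquid, an integer $n\geq2$ and positive numbers $m_i=\frac{4\pi}3\rho_0r_i^3$. We look for $n$ drops with rest masses $\delta^3m_i$, where $\delta$ is small. The metric and the shapes are first determined for prescribed positions, allowing a residual force on each drop. The positions are then chosen so that these forces vanish.

### 6.1 Equilibria of point masses

For $\mathbf x=(x_1,\dots,x_n)\in\mathbb R^{3n}$, consider the bounded continuous function

$$\mathcal W(\mathbf x)=\sum_{i<j}m_im_jK(x_i-x_j).$$

We claim that *its set $\mathcal C$ of global maximizers is non-empty, is compact modulo translations, and contains no collisions*.

Let $W_I$ be the supremum for a subset $I$ of the masses, and assume by induction that it is attained for all proper subsets. For a partition into non-empty sets $I$ and $I'$, place maximizers for the two groups far apart. Since $K>0$ at large distances, $\sup\mathcal W>W_I+W_{I'}$.

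On the other hand, a sequence with unbounded diameter has a subsequence which splits into two groups at diverging distance. Along it, $\limsup\mathcal W\leq W_I+W_{I'}$. Maximizing sequences therefore have bounded diameter, which proves existence and compactness.

Finally, suppose that $x_i$ coincides with other points, and displace it by $\pm t$ in a fixed direction. By (8), the two changes of $\mathcal W$ add up to

$$2\kappa\,t\,m_i\sum_{j\neq i,\ x_j=x_i}m_j+O(t^2)>0$$

for small $t>0$. So the configuration is not a maximizer, and the claim follows. We shall not need the maximizers to be non-degenerate.

### 6.2 The equations at prescribed positions

Let $\mathcal F$ be the space of continuous functions on $S^2$ with no spherical harmonics of degree one. For small $f_i\in\mathcal F$, put

$$E_i=\{s\omega:0\leq s<r_i(1+f_i(\omega))\},\qquad\Omega_i=x_i+\delta E_i.$$

Near $\Omega_i$, define $w_i=(U-\mu_i)/(1-\varepsilon U)$ and $Q_i=P(w_i)\sqrt{|g|}$. Consider

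$$J=\frac{S(\varepsilon k)}{16\pi\varepsilon^2}+\sum_i\Big(\int_{\Omega_i}Q_i\,d^3x+\delta^3m_i\mu_i\Big).\tag{18}$$

For the unknowns $z=(k,\mu_i,f_i,\alpha_i)$, with $\alpha_i\in\mathbb R^3$, we impose

$$F_\varepsilon(k)=8\pi\tau,\tag{19a}$$

$$\int_{\Omega_i}P'(w_i)\sqrt\gamma\,d^3x=\delta^3m_i,\tag{19b}$$

$$\delta^{-4}(1+f_i)^2\,Q_i\big(x_i+\delta r_i(1+f_i)\omega\big)=\alpha_i\cdot\omega.\tag{19c}$$

These equations say that $J$ is stationary with respect to $k$, $\mu_i$ and $f_i\in\mathcal F$, respectively. The vectors $\alpha_i$ measure the residual forces.

For fixed $\delta>0$, the system defines a map into $Y\times\mathbb R^n\times C(S^2)^n$. This map and $J$ are $C^1$ in $(z,\mathbf x)$, and together with their derivatives they are continuous in $\varepsilon$ down to zero (Appendix B).

### 6.3 The Newtonian drops

At $\varepsilon=0$, Eq. (19a) determines $k$ from $\rho$, and $U=K*\rho$. Introduce

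$$v_i(y)=\delta^{-4}\big[U(x_i+\delta y)-\mu_i\big],\qquad v_i\in C^1(\bar B_{2r_i}).$$

Then (19) is equivalent to

$$v_i(y)-v_i(0)=\sum_j\int_{E_j}K^\delta_{ij}(y,y')\,P'\big(\delta^4v_j(y')\big)\,d^3y',\tag{20a}$$

$$\int_{E_i}P'(\delta^4v_i)\,d^3y=m_i,\tag{20b}$$

$$(1+f_i)^2\,\delta^{-4}P\big(\delta^4v_i(r_i(1+f_i)\omega)\big)=\alpha_i\cdot\omega,\tag{20c}$$

where $\mu_i=U(x_i)-\delta^4v_i(0)$ and

$$K^\delta_{ij}(y,y')=\delta^{-1}\big[K(x_i-x_j+\delta(y-y'))-K(x_i-x_j-\delta y')\big].$$

Eq. (20a) takes values in the $C^1$ functions which vanish at the origin. The system and its derivative in $(v,f,\alpha)$ extend continuously to $\delta=0$ (Appendix B). In this limit $P'$ becomes $\rho_0$, $\delta^{-4}P(\delta^4v)$ becomes $\rho_0v$, and

$$K^0_{ii}=\kappa\big(|y-y'|-|y'|\big),\qquad K^0_{ij}=y\cdot\nabla K(x_i-x_j)\quad(i\neq j).$$

For $\mathbf x\in\mathcal C$ we have $\sum_{j\neq i}m_j\nabla K(x_i-x_j)=0$. Hence a solution at $\delta=0$ is $f_i=0$, $\alpha_i=0$, $v_i=v_i^0$, where $v_i^0$ is $\kappa\rho_0\int_{B_{r_i}}|y-y'|\,d^3y'$ minus its value at $|y|=r_i$. Inside the ball, with $s=|y|/r_i$,

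$$v_i^0=\frac{\pi}{15}\,\kappa\rho_0r_i^4\,(s^2-1)(9-s^2).\tag{21}$$

In particular, $r_i\,\partial_rv_i^0(r_i)=\frac{16\pi}{15}\kappa\rho_0r_i^4>0$.

Let us invert the linearization at this solution, for arbitrary right-hand sides. Variations are denoted by dots. Eq. (20b) fixes the mean of each $\dot f_i$. Eq. (20a) expresses $\dot v_i$ through $\dot v_i(0)$, $\dot f_i$ and these means. Substituting in (20c) leaves

$$\rho_0\dot v_i(0)-\dot\alpha_i\cdot\omega+\kappa\rho_0^2r_i^4\Big[\frac{16\pi}{15}\dot f_i^\perp(\omega)+\int_{S^2}|\omega-\omega'|\,\dot f_i^\perp(\omega')\,d\omega'\Big]=\text{given function},$$

where $\dot f_i^\perp$ contains the harmonics of degree $l\geq2$. In terms of the Legendre polynomials $\mathsf P_l$, the eigenvalues of the bracket are

$$\frac{16\pi}{15}+2\pi\int_{-1}^1\sqrt{2-2t}\;\mathsf P_l(t)\,dt=16\pi\Big[\frac1{15}-\frac1{(2l-1)(2l+1)(2l+3)}\Big].\tag{22}$$

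They are non-zero for $l\geq2$. The bracket is a multiple of the identity plus a compact operator on $C(S^2)$, so it is invertible on that subspace. The degrees $l=0$ and $l=1$ determine $\dot v_i(0)$ and $\dot\alpha_i$. The linearization is therefore an isomorphism.

We apply the implicit function theorem and use the compactness of $\mathcal C$ modulo translations. This gives $\delta_0>0$ and a translation-invariant open neighbourhood $\mathcal O$ of $\mathcal C$, whose closure is collision-free and compact modulo translations. On $\bar{\mathcal O}\times[0,\delta_0]$, the system (20) has a continuous, locally unique solution with invertible linearization. By shrinking $\mathcal O$ and $\delta_0$, we keep it as close as we wish to $(v^0,0,0)$.

### 6.4 Finite $c$ and the balance of forces

Fix $0<\delta\leq\delta_0$. The linearization of (19) at $\varepsilon=0$ is also invertible. Indeed, the linearized Eq. (19a) with right-hand side $s\in Y$ gives

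$$\dot k=L^{-1}(8\pi\dot\rho\,\mathbf e+s),$$

and $\dot\rho$ depends only on $(\dot v,\dot f)$. The remaining problem is the linearization of (20), with an additional $C^1$ inhomogeneity coming from $(L^{-1}s)_{00}$. Its unique solution determines $\dot k$ and $\dot\mu_i$.

A second application of the implicit function theorem gives a solution $z(\mathbf x,\varepsilon)$ of (19), for $\mathbf x\in\bar{\mathcal O}$ and $0\leq\varepsilon<\varepsilon_0(\delta)$. It is continuous, $C^1$ in $\mathbf x$, and covariant under translations by local uniqueness.

Let $I_\varepsilon(\mathbf x)$ be the value of $J$ on this solution. It is translation-invariant, and it tends uniformly to $I_0$ as $\varepsilon\to0$. At $\varepsilon=0$, the first term of (18) equals $-\langle Lk,k\rangle/32\pi=-\frac12\int\rho U$. Using (19b) and $\mu_i=U-w_i$, we find

$$I_0=\frac12\iint K(x-y)\rho(x)\rho(y)\,d^3x\,d^3y+\sum_i\int_{\Omega_i}\big[P(w_i)-w_iP'(w_i)\big]d^3x.$$

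Since $K$ is Lipschitz and $w_i=O(\delta^4)$,

$$\delta^{-6}I_0(\mathbf x)=\tfrac12K(0)\sum_im_i^2+\mathcal W(\mathbf x)+O(\delta)\tag{23}$$

uniformly on $\bar{\mathcal O}$. The maximum of $\mathcal W$ on $\partial\mathcal O$ is strictly below its value on $\mathcal C$. Therefore, for small $\delta$ and then small $\varepsilon$, the function $I_\varepsilon$ attains its maximum at an interior point.

At this point, the stationarity of $J$ in $(k,\mu,f)$ gives

$$0=\frac{\partial I_\varepsilon}{\partial x_i}=\frac{\partial J}{\partial x_i}=\int_{\Omega_i}\nabla Q_i\,d^3x.\tag{24}$$

The function $\delta^{-4}Q_i(x_i+\delta y)$ is $C^1$-close to $\rho_0v_i^0$, whose radial derivative at $r_i$ is non-zero. Moreover, $\alpha_i$ is small. Applying the finite-dimensional implicit function theorem to (19c) shows that $f_i$ is $C^1$, with small $C^1$ norm. The divergence theorem and (19c) then turn (24) into

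$$0=\int_{S^2}(\alpha_i\cdot\omega)\Big(\omega-\frac{\nabla_{S^2}f_i}{1+f_i}\Big)d\omega=\frac{4\pi}3\alpha_i+O\big(\|f_i\|_{C^1}|\alpha_i|\big).$$

Hence every $\alpha_i$ vanishes. By (19c), $w_i=0$ on $\partial\Omega_i$, which is the boundary condition in (4). By Sec. 3.3, the full field equations hold.

The function $\delta^{-4}w_i(x_i+\delta y)$ is $C^1$-close to $v_i^0$ and vanishes on $\partial E_i$, so (21) shows that it is negative inside. Finally, let $\delta\to0$ with $\varepsilon_0(\delta)$ sufficiently small. By (23) the maximum points approach $\mathcal C$, so the rescaled drops approach the solution (21). We have proved:

**Theorem 3.** *Let $8a_2+3b_1<0$. Fix any liquid, any $n\geq2$ and any $m_1,\dots,m_n>0$. For all sufficiently small $\delta>0$ and all $c>c_0(\delta)$, there is an exact, asymptotically flat static fluid solution on $\mathbb R^4$, with continuous curvature and no horizon. Its matter consists of $n$ drops with disjoint closures and rest masses $\delta^3m_i$.*

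*One can choose $c_0(\delta)$ so that, as $\delta\to0$, the positions approach the set of maximizers of $\mathcal W$, and the drops, rescaled by $\delta^{-1}$, approach balls of radii $r_i$ in $C^1$. The pressure inside the drops is negative, with*

$$p(x_i)=-\frac{\pi}{10}\,(\lambda_2^2-4\lambda_1^2)\,\rho_0^2\,(\delta r_i)^4\,(1+o(1)).$$

### 6.5 Particular solutions and their physical meaning

For $n=2,3,4$, all the mutual distances can equal $r_*$. The limiting configurations are therefore a pair, an equilateral triangle and a regular tetrahedron of side $r_*$, whatever the masses.

For two equal masses, local uniqueness shows that the solution is invariant under the reflection which exchanges the drops. The mirror plane is totally geodesic and lies in vacuum. This is the configuration excluded in General Relativity by [11].

The drops are under tension because a body smaller than $r_*$ repels itself. The tension vanishes at each surface, so no stress is transmitted between the bodies. Since $|p|\ll\rho c^2$, the matter satisfies the dominant and strong energy conditions. Theorem 2 allows the same liquids and either sign of the pressure, so the two theorems concern the same class of matter.

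The last assertion of Theorem 2 is sharp even for positive pressure. Let $\lambda_2\downarrow2\lambda_1$. Expanding (8) one order further gives $K'(r_*s)/\kappa\to1-s$, uniformly for bounded $s$. For the homogeneous sphere of radius $\xi=\frac{19}{20}r_*$, the integral used in (21) then gives

$$U(s\xi)-U(\xi)=\frac{M\kappa\xi}{20}\Big[(1-s^2)\Big(s^2+\frac12\Big)+o(1)\Big]\quad\text{in }C^1[0,1].$$

By Theorem 1, just beyond the threshold there are exact stars whose pressure is positive throughout and is largest away from the centre.

## 7. Conclusions and outlook

We have passed from the linearized potentials of quadratic gravity to exact static solutions. The homogeneous sphere has a convergent post-Newtonian series for all $0<\lambda_1,\lambda_2<\infty$. The other results are collected in Table 1. Together they show that *static liquids near the Newtonian limit are necessarily spherical if and only if $8a_2+3b_1\geq0$*.

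| Couplings | Force between point masses [2] | Static fluids near the Newtonian limit | Bodies separated by a plane |
|---|---|---|---|
| $8a_2+3b_1\geq0$, i.e. $\lambda_2\leq2\lambda_1$ | attractive | one spherical star | excluded (Sec. 5.4) |
| $8a_2+3b_1<0$, i.e. $\lambda_2>2\lambda_1$ | repulsive for $r<r_*$ | also $n$ drops, for every $n$ | exist |

*Table 1. Exact static solutions in the two ranges of the couplings.*

The results concern weak fields at fixed couplings. They do not cover strongly relativistic stars, the oscillating Green functions of [3], or the cases $b_1=0$ and $3a_2+b_1=0$, where the order of the symbol (7) drops in one sector. We make no claim about dynamical stability. It also remains open whether, for $8a_2+3b_1<0$, a non-spherical static fluid can have non-negative pressure everywhere.

## Appendix A. Harmonic coordinates

Let $\|h\|_X$ be small, and put $u^{ab}=\sqrt{|g|}\,g^{ab}-\delta^{ab}\in X$. The function $y^a=x^a+\zeta^a$ is harmonic if $V=\nabla\zeta^a$ satisfies

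$$V=-\nabla\Delta^{-1}\operatorname{div}\big[u\,(e_a+V)\big],$$

where $e_a$ is the $a$-th unit vector. The operator $\nabla\Delta^{-1}\operatorname{div}$ has a bounded symbol, and $X$ is an algebra. The right-hand side is therefore a contraction. Its fixed point is a gradient, with $\|V\|_X\leq C\|h\|_X$.

It follows that $x\mapsto y$ is a global $C^{2,1/2}$ diffeomorphism, whose Jacobian matrix differs from the identity by $O(\|h\|_X)$ in $X$. By the chain rule, composition with its inverse is bounded on $X$. The transformed metric thus has $\chi=0$, and its perturbation has norm at most $C\|h\|_X$. The rest mass is unchanged, and coordinate distances change by a factor $1+O(\|h\|_X)$. Hence (11) is preserved, with a larger constant.

## Appendix B. Dependence of the sources on the domains

The source in (19a) is a sum of terms $\beta\,1_{\Omega_i}$. As a function of $(k,\mu_i,\varepsilon)$, the coefficient $\beta$ is continuous with values in $C^1$ and continuously differentiable with values in $C^0$. So only the derivatives with respect to the domain need discussion.

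The derivative in $x_i$ is

$$-\nabla(\beta1_{\Omega_i})+(\nabla\beta)1_{\Omega_i}.$$

It is continuous in $Y$, because $1_{\Omega_i}$ is continuous in $L^2$.

The derivative in $f_i$ is the functional

$$\psi\mapsto(\delta r_i)^3\int_{S^2}(1+f_i)^2\,\dot f_i\;(\beta\psi)\big(x_i+\delta r_i(1+f_i)\omega\big)\,d\omega.$$

On an annulus, the Sobolev embedding along rays gives $H^{3/4}\subset L^2(S^2;C^{1/4}_r)$. Hence this functional is bounded on $H^{3/4}$, and it depends continuously on $f_i\in C(S^2)$ and $\beta\in C^0$ in operator norm. Translations are norm-continuous from $H^1$ to $H^{3/4}$, which gives continuity in $x_i$ as a functional on $\dot H^1$. All partial derivatives are thus continuous, and (19a) is $C^1$.

Eqs. (19b) and (19c), and the matter part of $J$, involve only integrals and evaluations of $C^1$ functions. They are $C^1$ by direct differentiation in polar coordinates.

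For (20a), the kernels $K^\delta_{ij}$ and $\nabla_yK^\delta_{ij}$ are bounded, and they depend continuously on $(\mathbf x,\delta)$ in the supremum norm down to $\delta=0$. For $i=j$ this follows from

$$\nabla_yK^\delta_{ii}=K'(\delta|y-y'|)\,\frac{y-y'}{|y-y'|}.$$

Their only discontinuity in $(y,y')$ is at $y=y'$. For any $y$, the directions $\omega$ with $|y-r_i(1+f_i(\omega))\omega|<t$ have measure $O(t^2)$, uniformly for small $f_i$. Removing these directions from the integral and then letting $t\to0$ shows that the $f_i$-derivative of (20a) is norm-continuous with values in $C^1$. This proves the regularity used in Sec. 6.3.

## References

[1] K. S. Stelle, *Gen. Rel. Grav.* **9** (1978) 353.

[2] H.-J. Schmidt, *Astron. Nachr.* **307** (1986) 339; arXiv:gr-qc/0106037.

[3] S. Capozziello and A. Stabile, The Newtonian limit of metric gravity theories with quadratic Lagrangians, *Class. Quantum Grav.* **26** (2009) 085019.

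[4] H. Lü, A. Perkins, C. N. Pope and K. S. Stelle, *Phys. Rev. D* **92** (2015) 124019; arXiv:1508.00010.

[5] J. Zhu and H. Li, Parameterized post-Newtonian analysis of quadratic gravity and Solar System constraints, arXiv:2601.05750.

[6] A. Salvio and H. Veermäe, Horizonless ultracompact objects and dark matter in quadratic gravity, arXiv:1912.13333.

[7] A. Bonanno and S. Silveravalle, The gravitational field of a star in quadratic gravity, arXiv:2106.00558.

[8] L. Lichtenstein, *Gleichgewichtsfiguren rotierender Flüssigkeiten* (Springer, 1933).

[9] J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, *Invent. Math.* **218** (2019) 889; arXiv:1603.07767.

[10] A. K. M. Masood-ul-Alam, *Gen. Rel. Grav.* **39** (2007) 55.

[11] R. Beig and R. M. Schoen, On static $n$-body configurations in relativity, arXiv:0811.1727.

[12] L. Andersson and B. G. Schmidt, Static self-gravitating many-body systems in Einstein gravity, arXiv:0905.1243.

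[13] U. Heilig, *Commun. Math. Phys.* **166** (1995) 457.

[14] L. Andersson, R. Beig and B. G. Schmidt, *Commun. Pure Appl. Math.* **61** (2008) 988.

[15] W. Chen, C. Li and B. Ou, *Commun. Pure Appl. Math.* **59** (2006) 330.

[16] W. Reichel, *Ann. Mat. Pura Appl.* **188** (2009) 235.

[17] E. Lenzmann, *Anal. PDE* **2** (2009) 1.

[18] A. Ambrosetti and A. Malchiodi, *Perturbation Methods and Semilinear Elliptic Problems on $\mathbb R^n$* (Birkhäuser, 2006).

[19] X. Ren and J. Wei, *SIAM J. Math. Anal.* **39** (2008) 1497.
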